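\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reta}{\bar\eta}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Nullhomotopic knots and their complements]{A short proof that nullhomotopic knots are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi, Manolescu and Rozenblyum showed that a nullhomotopic knot in a closed oriented three-manifold is determined by its complement. We give a short proof, based on a twisted signature computation and one holonomy perturbation.
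\end{abstract}
\maketitle

\section{Introduction}

Gordon and Luecke \cite{GL} showed that a knot in $S^3$ can be recovered from its exterior, by proving that no non-trivial surgery on a non-trivial knot returns $S^3$. The oriented knot complement conjecture \cite[Problem 1.81(D)]{Kirby} asks for an analogue in every closed oriented three-manifold. It is known, for instance, for nullhomologous knots in L-spaces \cite{Gainullin} and for manifolds with finite fundamental group \cite{Lee}.

The nullhomotopic case was posed by Boileau \cite[Problem 1.80(B)]{Kirby}. Lackenby \cite{Lackenby} settled it for manifolds with $b_1>0$. Daemi, Manolescu and Rozenblyum \cite{DMR} settled it in general, extending work of Daemi and Lidman that assumed a non-degeneracy condition. Our purpose is to give a simpler proof of their theorem.

\begin{introthm}\label{thm:main}
Let $K$ be a nullhomotopic knot in a closed oriented three-manifold $Y$. If some non-trivial surgery on $K$ is orientation-preservingly homeomorphic to $Y$, then $K$ is trivial, that is, it bounds an embedded disk.
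\end{introthm}

The statement about complements follows at once.

\begin{introthm}\label{thm:complement}
Let $K,K'\subset Y$ be knots, with $K$ nullhomotopic. If their exteriors are orientation-preservingly homeomorphic, then so are the pairs $(Y,K)$ and $(Y,K')$.
\end{introthm}

\subsection{Sketch of the proof}
Let $K\subset Y$ be a nullhomologous knot with exterior $E$. Put $G=\pi_1(E)$, and let $\mu,\lambda\in G$ be the meridian and the Seifert longitude. Fix a unit vector $v\in\R^3$ and write $r_\theta\in SO(3)$ for the rotation about $v$ through the angle $\theta$. We work with an $SO(3)$ version of the pillowcase image of $K$, lifted to the plane:
\[
P_K=\{(\alpha,\beta)\in\R^2 \mid \rho(\mu)=r_\alpha,\ \rho(\lambda)=r_\beta \text{ for some } \rho\in\Hom(G,SO(3))\}.
\]
This set is closed, because $\Hom(G,SO(3))$ is compact. It is invariant under translation by $2\pi\Z^2$ and under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. Gauge theory enters only through the following statement.

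\begin{introthm}\label{thm:path}
Let $K$ be a non-trivial nullhomologous knot in a closed oriented three-manifold. Then $P_K$ meets every path from $(0,\pi)$ to $(2\pi,\pi)$ along which $\alpha$ is non-decreasing.
\end{introthm}

In the situation of Theorem~\ref{thm:main}, the surgery coefficient can be taken to be $-1/n$ with $n\geq1$. The lines $\alpha=0$, $\alpha=n\beta$ and $\alpha=2\pi$ then meet $P_K$ only at points of the lattice $2\pi\Z^2$. These lines contain a path from $(0,\pi)$ to $(2\pi,\pi)$, and it remains to push this path off the lattice. The next result allows us to do so.

\begin{introthm}\label{thm:corner}
Let $K\subset Y$ be nullhomotopic, and suppose that $Y_{-1/n}(K)$ is orientation-preservingly homeomorphic to $Y$ for some $n\geq 1$. Then there is $\varepsilon>0$ such that $P_K$ contains no point with $0\leq\alpha\leq n\beta$ and $0<\beta\leq\varepsilon$.
\end{introthm}

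To prove this, we write $\lambda$ as a product of conjugates of $\mu^{\pm1}$ and expand to first order. The limiting slopes of $P_K$ at the origin turn out to be eigenvalues of symmetric $3\times3$ matrices $L_\rho$, indexed by the representations $\rho$ of $\pi_1(Y)$. The same matrices give the twisted intersection forms of the surgery cobordism. An eigenvalue larger than $1/n$ would make the surgery decrease an Atiyah--Patodi--Singer rho invariant. As the surgery returns $Y$, it could be repeated indefinitely, whereas the rho invariants of $Y$ are bounded.

\subsection{Relation to earlier work}
The proof in \cite{DMR} has three cases. For $b_1(Y)>0$ it quotes Lackenby. For $n\geq2$ it uses a path in the pillowcase, following Kronheimer and Mrowka \cite{KMDehn}. For $n=1$, which is the main case, it shows that a cobordism map in framed instanton homology is an isomorphism and applies the surgery exact triangle. This requires an energy filtration, families of perturbed character varieties, and a regularity theory for perturbed flat connections on the cobordism. A second, sheaf-theoretic argument for this case is announced in the same paper. The last two cases also depend on Ni's Property R theorem for nullhomotopic knots \cite{Ni}, whose proof uses Heegaard Floer homology.

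The argument below treats all $Y$ and all $n$ together, and needs none of those cobordism maps or exact triangles, nor the theorems of Lackenby and Ni. Its substantial inputs are the non-vanishing of instanton homology for irreducible manifolds, the residual finiteness of three-manifold groups, and the Atiyah--Patodi--Singer theorem. The first two are used in \cite{DMR} as well.

Several ideas are borrowed. Lemma~\ref{lem:group} and the plan of following the three lines come from \cite[Section 3]{DMR}. Proposition~\ref{prop:positive} is a form of the twisted definiteness proved in \cite[Section 4.3]{DMR} by an index computation, and the idea of iterating the surgery is taken from there. In Theorem~\ref{thm:path} we close up $E$ with the twisted $I$-bundle over the Klein bottle. Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ} use a manifold of this kind, the zero-surgery on a $(2,1)$-cable, to gain irreducibility; see also \cite{GSZ}. The main new step is Theorem~\ref{thm:corner}. It excludes the branches of $P_K$ that are described at the end of \cite[Section 3]{DMR} as the obstacle to a pillowcase proof for $n=1$.

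\subsection{Organization of the paper}
Section~\ref{sec:gauge} proves Theorem~\ref{thm:path}. Section~\ref{sec:group} determines the surgery coefficient and introduces $L_\rho$. Section~\ref{sec:rho} proves Theorem~\ref{thm:corner} and deduces Theorems~\ref{thm:main} and~\ref{thm:complement}. Section~\ref{sec:example} illustrates the role of the orientation. Throughout, $Y$ is connected, knots are smooth, and homeomorphisms of three-manifolds are taken to be diffeomorphisms.

\subsection{Statement of AI use}
The arguments and the text of this paper were produced by an AI system.

\section{Instanton homology and paths in the pillowcase}\label{sec:gauge}

Let $M$ be a closed oriented three-manifold and $w\subset M$ a knot. The pair $(M,w)$ is \emph{admissible} if $w$ has odd intersection number with some closed oriented surface. Floer \cite{Floer} associates to such a pair its instanton homology $I(M,w)$. This is the Morse homology of the Chern--Simons functional $CS$ on the $U(2)$-bundle whose determinant is dual to $w$. The following theorem is due to Kronheimer and Mrowka \cite{KMP,KMsutures}; we quote the formulation in \cite[Proposition 2.1]{DS}.

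\begin{theorem}\label{thm:KM}
If $(M,w)$ is admissible and $M$ is irreducible, then $I(M,w)\neq0$.
\end{theorem}

We use it through a standard consequence. Regard $SU(2)$ as the group of unit quaternions.

\begin{prop}\label{prop:perturb}
Let $(M,w)$ be admissible with $M$ irreducible. Let $U=S^1\times D^2$ be a solid torus in $M\setminus w$, with longitude $l=S^1\times\{\mathrm{pt}\}$ and meridian $m=\{\mathrm{pt}\}\times\partial D^2$ on $\partial U$. For every smooth, odd, $2\pi$-periodic function $\psi\colon\R\to\R$ there is a homomorphism
\[
\sigma\colon\pi_1\bigl(M\setminus(w\cup\operatorname{int}U)\bigr)\to SU(2)
\]
that sends the meridians of $w$ to $-1$ and satisfies $\sigma(l)=e^{it}$ and $\sigma(m)=e^{i\psi(t)}$ for some $t\in[0,\pi]$.
\end{prop}

\begin{proof}
Floer constructed a holonomy perturbation $\Phi$, supported in $U$, such that the critical points of $CS+\Phi$ correspond to the conjugacy classes of homomorphisms with these properties, for $t\in\R$. See \cite[Lemma 5]{BD} and \cite[Section 2]{KMDehn}. Since $\psi$ is odd and periodic, conjugation by $j$ lets us take $t\in[0,\pi]$.

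Suppose that there were no critical points. Then $CS+\Phi$ would have no reducible or degenerate critical points, and its Floer complex would be zero. Instanton homology is invariant under such holonomy perturbations, which need not be small \cite{BD}, \cite[Section 4]{LPZ}. Hence $I(M,w)=0$, contradicting Theorem~\ref{thm:KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Suppose that a path $(\alpha(s),\beta(s))$, $s\in[0,1]$, as in the statement misses the closed set $P_K$. Replacing $\alpha(s)$ by $(1-\delta)\alpha(s)+2\pi\delta s$ for small $\delta>0$ turns it into a graph. After a further small change, we have a smooth function $f\colon[0,2\pi]\to\R$, equal to $\pi$ near both endpoints, whose graph misses $P_K$. Let $\psi$ be the smooth, odd, $2\pi$-periodic function with
\[
\pi+2\psi(t)=f(2t)\qquad\text{for }0\leq t\leq\pi .
\]

Write $E=E_1\#Z$, with $Z$ closed and $E_1$ irreducible. Representations of $\pi_1(E_1)$ pull back to $G$ with the same values on $\mu$ and $\lambda$. The torus $T=\partial E_1$ is incompressible in $E_1$. Indeed, a compressing disk would be bounded by the only nullhomologous slope, which is $\lambda$, and $K$ would be trivial.

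Let $X$ be the orientable $I$-bundle over the Klein bottle $B$, so that
\[
\pi_1(X)=\langle a,b\mid aba^{-1}b\rangle,\qquad \pi_1(\partial X)=\langle a^2,b\rangle .
\]
Form the closed oriented manifold
\[
M=E_1\cup(T\times[0,1])\cup X,
\]
gluing so that $\mu$ corresponds to $a^2$ and $\lambda$ to $b$. Both $E_1$ and $X$ are irreducible with incompressible boundary, so $M$ is irreducible.

The normal bundle of $B$ in $X$ is non-trivial along the curve $a$. We can therefore push $a$ to a knot $w\subset X$ meeting $B$ transversely in one point. The $I$-bundle over $b$ is an annulus $A$ with $w\cdot A=\pm1$. Its boundary has intersection number $\pm2$ with $a^2$, so it consists of two coherently oriented copies of $b$. Capping $A$ with two Seifert surfaces in $E_1$ shows that $(M,w)$ is admissible.

View $T\times[0,1]$ as the product of the circle $\mu$ with an annulus, and let $U$ be the product of $\mu$ with a disk inside this annulus. The complement of $\operatorname{int}U$ in $T\times[0,1]$ is the product of $\mu$ with a pair of pants. In its fundamental group, for suitable orientations and basings,
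\[
l=\mu \text{ is central},\qquad \lambda=mb .
\]
Let $\sigma$ and $t$ be given by Proposition~\ref{prop:perturb}.

We claim that $\sigma(b)$ is traceless. Up to sign, $\sigma|_{X\setminus w}$ factors through $\pi_1(X)$, so we may check this for the copy of $b$ in $B\setminus w$. In this punctured Klein bottle, $aba^{-1}b$ is a meridian of $w$. Thus $\sigma(b)$ is conjugate to $-\sigma(b)^{-1}$, and its trace vanishes.

If $0<t<\pi$, then $\sigma(b)$ commutes with the non-central element $e^{it}$, so $\sigma(b)=\pm i$. If $t\in\{0,\pi\}$, then $\sigma(\mu)=\pm1$ and $\sigma(m)=1$, and we may conjugate $\sigma$ so that $\sigma(b)=i$. In either case
\begin{equation}\label{eq:holonomy}
\sigma(\mu)=e^{it},\qquad \sigma(\lambda)=\pm e^{i(\pi/2+\psi(t))}.
\end{equation}
Restrict $\sigma$ to $E_1$ and compose with a double covering $SU(2)\to SO(3)$ that sends $e^{i\theta}$ to $r_{2\theta}$. This gives $(2t,f(2t))\in P_K$, a contradiction.
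\end{proof}

\begin{remark}
In this application there are no reducible critical points anywhere on the segment $CS+s\Phi$, $0\leq s\leq1$. Abelian representations fill the lines $\beta\in2\pi\Z$, so a graph missing $P_K$ has $|\psi|<\pi/2$. Then \eqref{eq:holonomy}, with $s\psi$ in place of $\psi$, gives $\sigma(\lambda)\neq1$, and $\sigma$ is non-abelian on $E_1$.
\end{remark}

\section{Surgeries that preserve the fundamental group}\label{sec:group}

From now on $K$ is nullhomotopic. Let $N\subset G$ be the normal closure of $\mu$, and put $\Gamma=G/N=\pi_1(Y)$. Then $\lambda\in N$. We write $\bar h\in\Gamma$ for the image of $h\in G$.

\subsection{The surgery coefficient}

\begin{lemma}\label{lem:group}
If $\pi_1(Y_{p/q}(K))\cong\Gamma$, then $N$ is the normal closure of $\mu^p\lambda^q$, and $p=\pm1$.
\end{lemma}

\begin{proof}
Let $N'\subset N$ be the normal closure of $\mu^p\lambda^q$. The group $\Gamma$ is finitely generated and residually finite, by Hempel's theorem and geometrization \cite{Hempel,AFW}, so it is Hopfian. The surjection $\Gamma\cong G/N'\to G/N=\Gamma$ is therefore injective, and $N'=N$. Intersection with a Seifert surface defines a homomorphism $G\to\Z$ with $\mu\mapsto1$ and $\lambda\mapsto0$. It maps $N$ onto $\Z$ and $N'$ onto $p\Z$, so $p=\pm1$.
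\end{proof}

Reversing the orientation of $Y$ changes the sign of the surgery coefficient. For the rest of this section and in Section~\ref{sec:rho}, we thus consider
\[
Y'=Y_{-1/n}(K),\qquad n\geq1,\qquad \pi_1(Y')\cong\Gamma .
\]
By Lemma~\ref{lem:group}, $N$ is the normal closure of $\mu'=\mu\lambda^{-n}$, and we identify $\pi_1(Y')$ with $G/N=\Gamma$. A representation of $G$ that kills $\mu$ or $\mu'$ kills all of $N$, including $\mu$ and $\lambda$. Hence
\begin{equation}\label{eq:lines}
P_K\cap\bigl(\{\alpha\in2\pi\Z\}\cup\{\alpha=n\beta\}\bigr)\subset2\pi\Z^2 .
\end{equation}

\subsection{Linking numbers in the universal cover}
The preimage of $K$ in the universal cover $\widetilde Y$ is a locally finite link with compact components $g\widetilde K$, $g\in\Gamma$. Here $\widetilde K$ is the component whose tubular neighborhood contains the basepoint. Since $H_1(\widetilde Y)=0$, disjoint closed curves in $\widetilde Y$ have a symmetric, $\Gamma$-invariant linking number. Each $x\in N$ lifts to a based loop $\tilde x$, and we set
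\[
\Lambda(x)=\sum_{g\in\Gamma}\lk(\tilde x,g\widetilde K)\,g\in\Z[\Gamma].
\]
The sum is finite because $\tilde x$ bounds a compact chain. The map $\Lambda$ is a homomorphism to the additive group of $\Z[\Gamma]$. It satisfies $\Lambda(\mu)=1$ and $\Lambda(hxh^{-1})=\bar h\Lambda(x)$ for $h\in G$.

Put $\ell=\Lambda(\lambda)=\sum_g\ell_g\,g$. Fix an expression of $\lambda$ as a product of conjugates of $\mu^{\pm1}$ and apply $\Lambda$ to it:
\begin{equation}\label{eq:word}
\lambda=\prod_j h_j\mu^{e_j}h_j^{-1},\qquad \ell=\sum_j e_j\bar h_j .
\end{equation}
We have $\sum_je_j=0$, since $\lambda$ is nullhomologous in $E$ and $\mu$ has infinite order in $H_1(E)$. For $\rho$ in $R=\Hom(\Gamma,SO(3))$, define the real $3\times3$ matrix
\[
L_\rho=\sum_g\ell_g\,\rho(g).
\]
It depends continuously on $\rho$ and vanishes when $\rho$ is trivial.

\begin{lemma}\label{lem:invertible}
For every $\rho\in R$, the matrix $I-nL_\rho$ is symmetric and invertible.
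\end{lemma}

\begin{proof}
For $g\neq1$ we have $\ell_g=\lk(\widetilde K,g\widetilde K)=\lk(g^{-1}\widetilde K,\widetilde K)=\ell_{g^{-1}}$, so $L_\rho$ is symmetric. Next, $\mu$ is a product of conjugates of $(\mu')^{\pm1}$. Applying $\Lambda$ gives $1=u\,\Lambda(\mu')=u(1-n\ell)$ for some $u\in\Z[\Gamma]$. Now apply $\rho$.
\end{proof}

Let $\nu(\rho)$ be the number of negative eigenvalues of $I-nL_\rho$, counted with multiplicity. By the lemma, $\nu$ is constant on each component of $R$.

\section{Rho invariants and the corner of the pillowcase}\label{sec:rho}

\subsection{Background on rho invariants}
For $\rho\in R$, let $\eta_\rho$ be the eta invariant of the signature operator of $Y$ with coefficients in the flat bundle $\R^3_\rho\otimes\mathbb C$, and let $\eta$ be the untwisted one. By \cite[Theorem 2.4]{APS2}, the \emph{rho invariant}
\[
\reta(Y,\rho)=\eta_\rho-3\eta
\]
is independent of the metric. It is thus preserved by orientation-preserving diffeomorphisms, and it changes sign with the orientation. The same theorem says that if $W$ is an oriented cobordism from $Y$ to $Y'$ and $\rho$ is a representation of $\pi_1(W)$, then
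\begin{equation}\label{eq:APS}
\reta(Y',\rho)-\reta(Y,\rho)=3\sign(W)-\sign_\rho(W).
\end{equation}
Here $\sign_\rho(W)$ is the signature of the intersection form on $H_2(W;\R^3_\rho)$. We also need the following standard fact; compare \cite{Levine}.

\begin{lemma}\label{lem:bounded}
The function $\rho\mapsto\reta(Y,\rho)$ is bounded on $R$.
\end{lemma}

\begin{proof}
Since $R$ is compact, it suffices to find a bound near a given $\rho_0$. Choose a compactly supported smooth function $\chi$ on $\widetilde Y$ whose translates sum to $1$. For $\rho$ near $\rho_0$, the orthogonal factor in the polar decomposition of $\sum_g\chi(g^{-1}y)\rho(g)\rho_0(g)^{-1}$ identifies the bundles associated to $\rho_0$ and $\rho$. Under this identification, the flat connection $A_\rho$ tends to $A_{\rho_0}$ in $C^\infty$ as $\rho\to\rho_0$.

Let $D_s$ be the signature operator coupled to $(1-s)A_{\rho_0}+sA_\rho$, for $0\leq s\leq 1$. Put $d=\dim\ker D_0$, and choose $c>0$ so that $D_0$ has no non-zero eigenvalue in $[-c,c]$. For $\rho$ close to $\rho_0$, each $D_s$ has exactly $d$ eigenvalues in $(-c,c)$ and none at $\pm c$. Subtract the sum of the signs of these $d$ eigenvalues from $\eta(D_s)$. By the variation formula \cite[Section 2]{APS3}, the result is differentiable in $s$, and its derivative is the integral of a local expression that is linear in $A_\rho-A_{\rho_0}$. This integral tends to zero, uniformly in $s$, as $\rho\to\rho_0$. So $|\eta_\rho-\eta_{\rho_0}|\leq d+1$ for $\rho$ near $\rho_0$.
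\end{proof}

\subsection{The surgery cobordism}

\begin{lemma}\label{lem:drop}
For every $\rho\in R$ we have $\reta(Y',\rho)=\reta(Y,\rho)-2\nu(\rho)$.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_n$ be parallel copies of $\lambda$ on a torus that lies inside the tubular neighborhood of $K$ and is parallel to its boundary. Form $W$ by attaching a $(-1)$-framed $2$-handle to $Y\times[0,1]$ along each $K_i$. Each surgery reglues this torus by a Dehn twist along $\lambda$, so $W$ is a cobordism from $Y$ to $Y'$. The $K_i$ are nullhomotopic, so $\pi_1(W)=\Gamma$, compatibly with both ends, and $W$ is homotopy equivalent to the wedge of $Y$ and $n$ two-spheres. Thus
\[
H_2(W;\R^3_\rho)=H_2(Y;\R^3_\rho)\oplus(\R^3)^n .
\]
The first summand comes from the boundary and lies in the radical of the intersection form.

Let $\widetilde K_i$ be the lift of $K_i$ next to $\widetilde K$. In the universal cover of $W$, let $S_i$ be the sphere made of the core of the handle on $\widetilde K_i$ and a nullhomotopy of $\widetilde K_i$ in $\widetilde Y$. As usual, the intersection numbers of these spheres and their translates are the linking numbers and framings of the attaching circles. Therefore $S_i\cdot gS_j=\ell_g$, except that $S_i\cdot S_i=\ell_1-1$. The twisted intersection form on $(\R^3)^n$ is then
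\[
Q(x,y)=\sum_{i,j,g}(S_i\cdot gS_j)\langle x_i,\rho(g)y_j\rangle
=\Bigl\langle\sum_ix_i,\ L_\rho\sum_jy_j\Bigr\rangle-\sum_i\langle x_i,y_i\rangle .
\]
It is negative definite on the $(3n-3)$-dimensional subspace $\{\sum_ix_i=0\}$. The diagonal $\{x_1=\dots=x_n\}$ is a $Q$-orthogonal complement, on which $Q$ has matrix $-n(I-nL_\rho)$. Hence $\sign_\rho(W)=-3n+2\nu(\rho)$. Taking $\rho$ trivial gives $3\sign(W)=-3n$, and the lemma follows from \eqref{eq:APS}.
\end{proof}

\begin{prop}\label{prop:positive}
If $Y'$ is orientation-preservingly homeomorphic to $Y$, then $I-nL_\rho$ is positive definite for every $\rho\in R$.
\end{prop}

\begin{proof}
An orientation-preserving diffeomorphism $Y\to Y'$ induces an automorphism $\phi$ of $\Gamma$ with $\reta(Y',\rho)=\reta(Y,\rho\phi)$. By Lemma~\ref{lem:drop},
\begin{equation}\label{eq:iterate}
\reta(Y,\rho\phi)=\reta(Y,\rho)-2\nu(\rho)\qquad\text{for all }\rho\in R .
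\end{equation}
The real algebraic set $R$ has finitely many components \cite{Whitney}, and the homeomorphism $\rho\mapsto\rho\phi$ permutes them. Choose $k\geq1$ so that $\phi^k$ preserves every component. Then $\nu(\rho\phi^{jk})=\nu(\rho)$ for all $j$. Since $\nu\geq0$, iterating \eqref{eq:iterate} gives
\[
\reta(Y,\rho\phi^{jk})\leq\reta(Y,\rho)-2j\,\nu(\rho)\qquad\text{for all }j\geq1 .
\]
Lemma~\ref{lem:bounded} forces $\nu(\rho)=0$, and Lemma~\ref{lem:invertible} excludes the eigenvalue zero.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Suppose not. Then there are representations $\rho_k\colon G\to SO(3)$ with
\[
\rho_k(\mu)=r_{\alpha_k},\qquad\rho_k(\lambda)=r_{\beta_k},\qquad 0\leq\alpha_k\leq n\beta_k,\qquad 0<\beta_k<2\pi,\qquad\beta_k\to0 .
\]
By \eqref{eq:lines}, $\alpha_k\neq0$. After passing to a subsequence, $\rho_k$ converges to a representation that kills $\mu$, that is, to some $\rho\in R$.

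For $x\in\R^3$, let $[x]$ be the skew-symmetric matrix of $y\mapsto x\times y$. Then $r_\theta=\exp(\theta[v])$, and $A[x]A^{-1}=[Ax]$ for $A\in SO(3)$. From \eqref{eq:word} we get
\[
r_{\beta_k}=\prod_j\exp\bigl(e_j\alpha_k[\rho_k(h_j)v]\bigr)=I+\alpha_k[L_\rho v]+o(\alpha_k).
\]
The skew-symmetric part of the left side is $\sin(\beta_k)[v]$. It follows that
\[
\lim_{k\to\infty}\frac{\sin\beta_k}{\alpha_k}=\langle L_\rho v,v\rangle<\frac1n,
\]
where the inequality is Proposition~\ref{prop:positive}. But $\alpha_k\leq n\beta_k$ and $\beta_k\to0$, so the limit is at least $1/n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:group}, after reversing the orientation of $Y$ if necessary, the surgery coefficient is $-1/n$ with $n\geq1$. Take $\varepsilon<\pi/n$ as in Theorem~\ref{thm:corner}. Then the segment $J=[0,n\varepsilon]\times\{\varepsilon\}$ misses $P_K$. By the symmetries of $P_K$, so does the segment $J'=(2\pi,2\pi)-J$.

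If $n\geq2$, let $\gamma$ be the polygonal path with successive vertices
\[
(0,\pi),\quad(0,\varepsilon),\quad(n\varepsilon,\varepsilon),\quad(2\pi,2\pi/n),\quad(2\pi,\pi).
\]
If $n=1$, use instead the vertices
\[
(0,\pi),\quad(0,\varepsilon),\quad(\varepsilon,\varepsilon),\quad(2\pi-\varepsilon,2\pi-\varepsilon),\quad(2\pi,2\pi-\varepsilon),\quad(2\pi,\pi).
\]
In both cases $\alpha$ is non-decreasing along $\gamma$, and $\gamma$ stays in the strip $0<\beta<2\pi$, which contains no point of $2\pi\Z^2$. Each edge is $J$ or $J'$, or lies on one of the lines in \eqref{eq:lines}. So $\gamma$ misses $P_K$, and $K$ is trivial by Theorem~\ref{thm:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Let $F$ be an orientation-preserving homeomorphism from the exterior of $K'$ to $E$. It carries the meridian of $K'$ to a slope whose filling is orientation-preservingly homeomorphic to $Y$. By Lemma~\ref{lem:group}, this slope is $\mu\lambda^q$ for some $q\in\Z$. If $q\neq0$, then $K$ bounds a disk by Theorem~\ref{thm:main}, and composing $F$ with twists along this disk reduces us to $q=0$. When $q=0$, the map $F$ preserves meridians and extends to a homeomorphism $(Y,K')\to(Y,K)$.
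\end{proof}

\section{An example with an orientation-reversing homeomorphism}\label{sec:example}

The orientation hypothesis was used only to obtain \eqref{eq:iterate}. An orientation-reversing homeomorphism would give $-\reta(Y,\rho\phi)=\reta(Y,\rho)-2\nu(\rho)$ instead, which is compatible with boundedness even when $\nu(\rho)>0$.

This does occur. In \cite[Section 5]{DMR}, the authors study a non-trivial nullhomotopic knot in $-L(5,1)$ whose $(-1)$-surgery is $L(5,1)$. In our notation, their computation of the intersection form of the universal cover of $W$ reads $\ell-1=1-\tau-\tau^{-1}$, where $\tau$ generates $\Gamma=\Z/5$. For $\rho(\tau)=r_{2\pi k/5}$ with $1\leq k\leq4$, the matrix $I-L_\rho$ has the simple eigenvalue $1$ and the double eigenvalue $2\cos(2\pi k/5)-1<0$. So $\nu(\rho)=2$, and the conclusion of Proposition~\ref{prop:positive} fails for this knot.

\end{document}
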